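# Stripe stability in illuminated tri-stable media: An explicit criterion with implications to organic photovoltaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Organic photovoltaics rely on interleaved donor and acceptor domains, ideally arranged as stripes. Simulations of a mean-field model suggest that a third, mixed phase protects this morphology under illumination. Here it is proved that the full model has stripes that are spectrally stable to perturbations of every wavelength and orientation. For nearly balanced carrier mobilities, or for slow recombination at any mobility ratio, necessary and sufficient conditions are obtained near the onset of patterning. They yield an explicit critical depth of the intermediate well. In addition, although the linear onset is independent of the mobilities, the selected morphology is not. In an equal blend, any difference between the electron and hole mobilities makes the emerging stripes unstable to hexagonal modes. For weak asymmetry, the illumination and the blend ratio that restore the stripes are derived.

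## I. Introduction

Competition between short-range demixing and Coulomb forces produces periodic morphologies in many soft materials, including block copolymers and mixtures with antagonistic salts [1–3]. At equilibrium, the free energy decides between stripes and spots. When charges are continually created and destroyed, kinetic coefficients can also enter this selection.

The bulk heterojunction (BHJ) of organic photovoltaics (OPV) is such a driven medium. Light generates excitons, which split into holes and electrons where donor and acceptor meet [4]. Stripes provide both a large contact area and uninterrupted paths to the electrodes. Many blends also contain a mixed phase between the nearly pure domains [5].

Shapira, Gavish and Yochelis [6] coupled a triple-well free energy to the charge kinetics. They derived the illumination at which the mixed state becomes unstable, and conjectured from simulations that the intermediate phase affects the stability of stripes. With Uecker [7], they later computed bending and pinching thresholds numerically, for equal mobilities and for eigenfunctions that share the period of the stripes. Both studies found a subcritical onset. Neither gives an analytical condition for stable stripes.

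Here we obtain such a condition near onset and prove it for all perturbations. The relevant instabilities are the classical zigzag, Eckhaus and hexagonal ones [1,8], and the proof follows Mielke's Bloch-wave reduction [9]; see [10] for related reaction–diffusion results. Those results do not cover this model, for three reasons:

- The composition is conserved, which can destabilize all small patterns [11,12].
- The Coulomb interaction is singular at long wavelengths.
- Slow recombination makes the number of carriers almost conserved.

We control these effects, exclude all other oblique instabilities by a single inequality, and evaluate the coefficients in closed form.

## II. Model equations

Let $u\in(-1,1)$ be the acceptor fraction minus the donor fraction, with spatial mean $m$. Let $\chi,p,n$ be the exciton, hole and electron densities, and $\phi$ the electric potential. The model of [6] reads

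$$
\begin{aligned}
u_t&=D_u\nabla\cdot[(1-u^2)\nabla\mu],\\
\mu&=f'(u)-\lambda\nabla^2u+\zeta[(1+u)p-(1-u)n],\\
\chi_t&=\nabla^2\chi-(1-u^2)\chi/\tau-\chi+G,\\
p_t&=D_p\nabla\cdot[\nabla p+p\nabla\phi+\zeta p(1+u)\nabla u]+(1-u^2)\chi/\tau-\gamma np,\\
n_t&=D_n\nabla\cdot[\nabla n-n\nabla\phi-\zeta n(1-u)\nabla u]+(1-u^2)\chi/\tau-\gamma np,\\
\epsilon\nabla^2\phi&=n-p .
\end{aligned}\tag{1}
$$

Here $G$ is the illumination, $\zeta$ the charge affinity and $\gamma$ the recombination coefficient. The local free energy satisfies $f'=\operatorname{artanh}u+\beta W'$, with $W=(1-u^2)^2(u^2+\xi/2)/2$. Thus $f'=au+f_3u^3+\dots$, where

$$
a=\beta(\xi_0-\xi),\qquad \xi_0=1+1/\beta,\qquad 3f_3=4-9\beta-3a .
$$

The intermediate well exists for $a>0$ and deepens as $\xi$ decreases.

We use the parameters

$$
\rho=\sqrt{\frac{G}{\gamma(\tau+1)}},\quad \kappa^2=\frac{2\rho}{\epsilon},\quad z=\zeta-\sqrt{\frac\lambda\epsilon},\quad D=\frac{2D_pD_n}{D_p+D_n},\quad \delta=\frac{D_p-D_n}{D_p+D_n},
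$$

and change variables so that $\theta\pm\eta$ are the quasi-Fermi levels:

$$
\begin{gathered}
p=\rho(s-c),\quad n=\rho(s+c),\quad (s,c)=e^{\theta-\zeta u^2/2}(\cosh w,\sinh w),\\
\phi=w+\eta-\zeta u,\qquad \chi=\tau\gamma\rho^2(1+X).
\end{gathered}
$$

Linear combinations of the two carrier equations turn (1) into

$$u_t=D_u\nabla\cdot[(1-u^2)\nabla\mu],\tag{2a}$$

$$\mu=f'(u)-\lambda\nabla^2u+2\rho\zeta(us-c),\tag{2b}$$

$$X_t=\nabla^2X-X-(1-u^2)X/\tau+u^2/\tau,\tag{2c}$$

$$(s+\delta c)_t=D\nabla\cdot(s\nabla\theta-c\nabla\eta)+\gamma\rho R,\tag{2d}$$

$$\Pi\left[(1-\delta^2)\kappa^{-2}\nabla\phi_t+D(s-\delta c)\nabla\eta+D(\delta s-c)\nabla\theta\right]=0,\tag{2e}$$

$$\nabla^2\phi=\kappa^2c .\tag{2f}$$

Here $R=(1-u^2)(1+X)-e^{2\theta-\zeta u^2}$, and $\Pi$ is the projection onto gradient fields. We take $\rho$ as the control parameter, so that (2) also makes sense in the limit $\gamma=0$.

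## III. Analysis

We begin with the uniform state at $m=0$ and perturbations proportional to $e^{\sigma t+i\mathbf K\cdot\mathbf x}$, where $K=|\mathbf K|>0$. The exciton perturbation decouples and decays. Equations (2d) and (2e) give

$$
\eta=\Sigma w,\qquad \Sigma=\frac{(1-\delta^2)\sigma}{DK^2}+\frac{\delta^2\sigma}{\sigma+DK^2+2\gamma\rho},
$$

and the remaining equations give the dispersion relation

$$
F(\sigma,K):=\frac{\sigma}{D_uK^2}+a+2\rho\zeta+\lambda K^2-\frac{2\rho\zeta^2}{1+\kappa^2/K^2+\Sigma}=0. \tag{3}
$$

Its static part has the form known for antagonistic salts [3]:

$$
H(K):=F(0,K)=a-2\rho(z^2-\zeta)+\frac{\lambda\,(K^2-2\rho z/\sqrt{\epsilon\lambda})^2}{K^2+\kappa^2}. \tag{4}
$$

If $\operatorname{Re}\sigma\ge0$, then $\operatorname{Re}\Sigma\ge0$ and hence $\operatorname{Re}F\ge H$, with equality only at $\sigma=0$. An oscillatory onset is therefore impossible.

From now on we assume

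$$
a>0,\qquad z>\sqrt\zeta , \tag{5}
$$

which is the regime where light destabilizes the intermediate phase. It implies $\zeta>1$. The onset occurs at

$$
\rho_c=\frac{a}{2(z^2-\zeta)},\qquad k_c^2=\frac{2\rho_cz}{\sqrt{\epsilon\lambda}},\qquad G_c=\gamma(\tau+1)\rho_c^2 ,
$$

in agreement with [6]. At onset, $\zeta k_c^2/(k_c^2+\kappa^2)=z$ and $\tau_0:=\partial_\sigma F(0,k_c)>0$. For small $m\ne0$, the symbols $F,H,\rho_c,k_c$ denote the continuations of these quantities to the uniform state $u=m$.

Next we expand the steady equations at $\rho=\rho_c$. If $u-m$ is a sum of critical modes, then $w=z(u-m)$ at first order. At second order, (2c)–(2e) give, for each Fourier component,

$$
\theta_2=\Theta(K)\,(u^2)_{\mathbf K},\quad \nabla\eta_2=-\delta\nabla\theta_2,\quad
\Theta(K)=\frac{\gamma\rho}{DK^2+2\gamma\rho}\left[\zeta-1+\frac1{\tau+1+\tau K^2}\right]. \tag{6}
$$

The value $2\Theta(0)=\zeta-\tau/(\tau+1)$ is independent of $\gamma$ and is retained at $\gamma=0$. At third order, (2d) and (2e) give, on the critical circle $K=k_c$,

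$$
\eta_3=\left[1-\frac{2\gamma\rho\,\delta^2}{Dk_c^2+2\gamma\rho}\right]\nabla^{-2}\nabla\cdot(w\nabla\theta_2). \tag{7}
$$

Write $c=w+c_3+\dots$, with $c_3=w^3/6+w(\theta_2-\zeta u^2/2)$. On the critical circle, (2f) yields $\zeta c=z(\zeta u-\eta+c_3)$. The nonlinear part of $\mu$ on that circle is therefore

$$
-2\rho z\delta\,\theta_2+f_3u^3+2\rho\zeta u\left(\theta_2+\frac{w^2-\zeta u^2}{2}\right)+2\rho z(\eta_3-c_3). \tag{8}
$$

For critical wavevectors with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ and amplitudes $A_j$, let $\alpha$ be the coefficient of $\bar A_2\bar A_3$ in the $\mathbf k_1$ component of $\mu$. From (8),

$$
\begin{gathered}
\alpha=-4\rho z\,\Theta(k_c)\,\delta+[\alpha_m+o(1)]\,m,\\
\alpha_m=6f_3+3a\zeta+4\rho(3\zeta-z^2)\Theta(k_c).
\end{gathered}\tag{9}
$$

The first term is exact for $m=0$, and $o(1)$ refers to $m,\delta\gamma\to0$.

When $m=0$ and $\delta\gamma=0$, expression (8) reduces to

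$$
\tfrac13g_0u^3-a\,u\theta_2+2\rho z^2\nabla^{-2}\nabla\cdot(u\nabla\theta_2),\qquad g_0=3f_3+\rho(6\zeta z^2-z^4-3\zeta^2). \tag{10}
$$

A component of $\theta_2$ with wavenumber $K$ enters the last term with the geometric factor $K^2/2k_c^2$. We therefore set $\Phi(K)=\Theta(K)(\rho z^2K^2/k_c^2-a)$. The self-coupling $g$ of a mode, and the cross-coupling $h$ of two modes at angle $\omega$, are

$$
\begin{aligned}
g&=g_0+2\Phi(0)+\Phi(2k_c),\\
h(\omega)&=2[g_0+\Phi(0)+\Phi(K_+)+\Phi(K_-)],\qquad K_\pm^2=2k_c^2(1\pm\cos\omega).
\end{aligned}\tag{11}
$$

As a function of $K^2$, $\Theta$ is a product of positive, decreasing, convex functions, and so has the same properties. Since $K_+^2+K_-^2=4k_c^2$, monotonicity and convexity give, respectively,

$$
\sum_\pm K_\pm^2\Theta(K_\pm)\ge4k_c^2\Theta(2k_c),\qquad \sum_\pm\Theta(K_\pm)\le\Theta(0)+\Theta(2k_c).
$$

Substitution in (11) shows that, including in the limit $\gamma=0$,

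$$
h(\omega)\ge2g\qquad\text{at every angle }\omega. \tag{12}
$$

The stripes that bifurcate from the uniform state form a family with amplitude $A>0$ and wavenumber $k$:

$$
u=m+2A\cos kx+O(A^2),\qquad H(k)+[g+o(1)]A^2=0. \tag{13}
$$

We call a stripe *stable* if every Bloch perturbation has $\operatorname{Re}\sigma<0$, apart from a rigid translation. Perturbations with zero Bloch vector are required to preserve $m$ and to have a periodic potential. Define

$$
\Omega=\frac{k^2-k_c^2}{A}\sqrt{\frac{\lambda}{k_c^2+\kappa^2}},\qquad h_6=h(\pi/3).
$$

**Stability criterion.** *Fix reference parameters that satisfy (5), with $m=0$ and either $\delta=0$ or $\gamma=0$, and evaluate $g$ and $h_6$ there. For every $\nu>0$, the following holds when $A$, $|m|$ and $|k-k_c|$ are sufficiently small and $(\delta,\gamma)$, with $\gamma>0$, is sufficiently close to its reference value. The stripe (13) is stable in the plane if*

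$$
\Omega>0,\qquad 2\Omega^2<g,\qquad \frac{|\alpha|}{A}+\Omega^2<h_6-g \tag{14}
$$

*all hold with margin $\nu$. It has a positive eigenvalue if any of these inequalities is reversed with margin $\nu$.*

*Moreover, for $m=0$, any fixed $\gamma>0$ and any $D_p\ne D_n$, all stripes sufficiently close to onset have a positive eigenvalue.*

The proof is given in the Supplementary information. The three conditions exclude the zigzag, Eckhaus and hexagonal modes, in that order. By rotation about the $x$ axis, the criterion also holds for lamellae in three dimensions.

## IV. Implications to OPV

First, we determine the role of the intermediate well. By (12), $h_6-g\ge g$. When $|\alpha|/A$ is small, conditions (14) can therefore be met precisely when $g>0$. Inserting the onset values into (11) gives

$$
g=4-9\beta+\beta(\xi_0-\xi)\left[B+\frac{b}{\tau+1+4\tau k_c^2}\right], \tag{15}
$$

where

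$$
\begin{aligned}
B&=\frac{6\zeta z^2-z^4-3\zeta^2}{2(z^2-\zeta)}-3-\zeta+\frac{\tau}{\tau+1}+(\zeta-1)b,\\
b&=\frac{z^2+\zeta}{2(z^2-\zeta)}\,\frac{\gamma}{\gamma+4Dz/\sqrt{\epsilon\lambda}} .
\end{aligned}
$$

Neither $B$ nor $b$ depends on $\beta$ or $\xi$.

Suppose that $\beta>4/9$, so that the outer wells are already present when the middle one appears, and that $B>0$. Since $k_c^2\propto a$, the coefficient $g$ increases strictly and without bound with $a$, starting from $4-9\beta<0$. It has a single zero, at

$$
\xi_*\ \ge\ \xi_0-\frac{9\beta-4}{\beta B}, \tag{16}
$$

with equality as $\gamma\to0$. Thus **stable stripes exist near onset for $\xi<\xi_*$, and do not for $\xi_*<\xi<\xi_0$.** A third well stabilizes these stripes only if it is deep enough. A deeper well postpones the onset until the carriers are dense enough to saturate the instability.

Every tri-stable potential in this family admits such a regime. As $\zeta$ decreases to the value at which $z=\sqrt\zeta$, the first term of $B$ tends to $+\infty$. Hence $g>0$ on an interval of affinities, whatever the kinetic coefficients. Stable stripes then exist for nearly equal mobilities at any $\gamma$, and for any mobility ratio at sufficiently small $\gamma$.

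For example, keep $\beta=6$, $\xi=0.4$, $\zeta=9$ and $\lambda=0.3$ from [6], and take $\epsilon=0.012$. Then $z=4$ and

$$g>-50+4.6\left(\tfrac{365}{14}-12\right)>14$$

for all $\gamma,\tau,D$. With the original parameters of [6], where $\epsilon=0.2$, (15) gives $g\approx-120$. This is consistent with the subcritical onset observed there.

The stripes that satisfy (14) lie at $G>G_c$. They are therefore above the threshold $G_T<G_c$ of [6], below which profiles display a plateau at $u=0$. So $G<G_T$ is not necessary for stability.

Second, we consider unequal mobilities. For $m=0$, (9) gives $\alpha\neq0$ whenever $D_p\ne D_n$ and $\gamma>0$, although the free energy treats donor and acceptor symmetrically. The reduction that gives (13), applied to hexagonally symmetric functions, gives

$$
u=2A\sum_{j=1}^3\cos(\mathbf k_j\cdot\mathbf x)+O(A^2),\qquad H(k_c)+\alpha A+O(A^2)=0 .
$$

Hexagons thus exist already below $G_c$, where $A$ has the sign of $\delta$. On this branch, the material that hosts the slower carrier is concentrated in isolated spots.

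For weak asymmetry and $g>0$, stripes can be recovered in two ways. One is stronger illumination. At $m=0$, (4) and (13) give $a(\sqrt{G/G_c}-1)\simeq(g+\Omega^2)A^2$. By (14), stable stripes first appear at $G=G_S$, where to leading order

$$
\frac{G_S}{G_c}-1=\frac{32\,g\,\rho_c^2z^2\,\Theta(k_c)^2}{a\,(h_6-g)^2}\left(\frac{D_p-D_n}{D_p+D_n}\right)^2 . \tag{17}
$$

The other is to adjust the blend. If $\alpha_m\ne0$, then $\alpha$ vanishes at

$$
m_*\simeq\frac{4\rho_cz\,\Theta(k_c)}{\alpha_m}\,\frac{D_p-D_n}{D_p+D_n}. \tag{18}
$$

At this composition, stable stripes persist down to zero amplitude.

## V. Discussion

We have proved that the tri-stable OPV model supports stable stripes, and have determined their stability region near onset. In this regime, the conjectured influence of the intermediate phase [6] becomes the sharp threshold $\xi_*$. The mobility ratio has no effect on $G_c$ in an equal blend, but it decides whether the emerging stripes survive. Since the potential enters only through $a$ and $f_3$, the criterion also applies to the variant in [7], for which $3f_3=1-6\beta$.

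The results concern spectral stability of small-amplitude stripes in the bulk. They do not cover the large-amplitude stripes beyond the saddle-node in [6,7], or the effect of electrodes. Extending the criterion to those settings would be needed for quantitative device predictions.

## Supplementary information: Proof of the stability criterion

It suffices to consider sequences of stripes with $A\to0$, $k-k_c\to0$, and parameters tending to the reference values. The symbol $o(1)$ refers to such a sequence, and we pass to subsequences freely.

### A. Existence of stripes

In the steady problem, replace the spatial mean of (2d) by the condition that $R$ has zero mean. The two are equivalent for $\gamma>0$. Equations (2c)–(2f) then have an invertible linearization in $(X,\theta,w,\nabla\eta)$, including at $\gamma=0$. The implicit function theorem determines these fields, and hence $\mu$, analytically in terms of a small periodic $u$ and the parameters.

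It remains to solve $\mu=\text{const}$ for even $u$ with mean $m$. Harmonics $j\ge2$ can be eliminated because $H(jk_c)>0$. The first harmonic gives (13), which determines $\rho$ because $\partial_\rho H\to-2(z^2-\zeta)\ne0$. A half-period shift maps $A$ to $-A$. Also, $\nabla\theta$ and $\nabla\eta$ are $O(\gamma A)$, since they vanish when $\gamma=0$ or $A=0$.

Near its minimum, write $H(K)=H_{\min}+y(K)^2$, with $y$ analytic and increasing. For bounded $\Omega$, (4) and (13) give

$$
y_0:=y(k)=[\Omega+o(1)]A,\qquad H_{\min}=-[g+\Omega^2+o(1)]A^2 . \tag{S1}
$$

### B. Reduction of the eigenvalue problem

Denote perturbations by primes and put $v=u'$. A Bloch perturbation contains the wavevectors $\mathbf K+jk\mathbf e_x$, where $|K_x|\le k/2$. Suppose that $\operatorname{Re}\sigma\ge0$.

We first bound $\sigma$ and $K$. Poisson's equation and (2e) give, in $L^2$ norms,

$$
K\|\nabla\phi'\|\le C\|(p',n')\|,\qquad |\sigma|\,\|\nabla\phi'\|\le C\left(\|\nabla\phi'\|+\|(v,p',n')\|_{H^1}\right).
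$$

If $|\sigma|+K$ is large, $\|\nabla\phi'\|$ is thus a small multiple of $\|(v,p',n')\|_{H^1}$. Test the evolution equations for $Y=(v,X',p',n')$ against $Y$. Integration by parts and Young's inequality yield

$$
|\sigma|\,\|Y\|^2+\|\nabla^2v\|^2+\|\nabla(X',p',n')\|^2\le C\|Y\|^2 .
$$

Hence $\sigma$ and $K$ are bounded, and we may assume that $\sigma$, $\mathbf K$ and $\mathbf e=\mathbf K/K$ converge.

Now regard $\nabla\eta$, rather than $\eta$, as the unknown. On the harmonic $j=0$, $\Pi$ is the projection onto $\mathbf e$. The linearization of (2) is then a Fredholm family that depends analytically on $K$ and $\mathbf e$, even at $K=0$. This removes the Coulomb singularity.

In the limit, the operator is diagonal in the harmonics. By (3), a block with nonzero wavevector is singular only for $\sigma=0$ and wavenumber $k_c$. At zero wavevector, the equations include

$$
w'=0,\qquad \sigma v=0,\qquad (\sigma+2\gamma\rho)\theta'=0,\qquad [D+(1-\delta^2)\sigma/\kappa^2]\nabla\eta'=0,
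$$

so this block too is singular only for $\sigma=0$. Therefore $\sigma\to0$, and one of three cases occurs:

1. Exactly one harmonic approaches the critical circle.
2. Two adjacent harmonics approach it.
3. $\mathbf K\to0$.

In each case we prescribe the amplitudes $v_j$ of the critical harmonics and solve all equations except (2b) on those harmonics. Case 3 requires two more amplitudes, introduced below. The reduced equations have analytic coefficients. By the half-period shift, the coupling of harmonics $j$ and $l$ has the parity of $j-l$ as a function of $A$.

In Sections C and D, assume that (14) holds with margin $\nu$.

### C. Oblique perturbations

In case 1, (11) and (S1) give

$$
\tau_0\sigma+y_1^2+[h(\omega)-g-\Omega^2]A^2=o(|\sigma|+A^2),
$$

where $y_j$ is the value of $y$ at the corresponding harmonic. By (12), the bracket is at least $g-\Omega^2\ge\nu$. This contradicts $\operatorname{Re}\sigma\ge0$.

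In case 2, the two harmonics form a resonant triad with the stripe. The off-diagonal entries are $A$ times analytic functions, which equal $\alpha$ at exact resonance at onset. For $\sigma=0$ and $m=\delta\gamma=0$, they vanish identically, because the steady problem is invariant under $(u,w,\eta,\mu)\to-(u,w,\eta,\mu)$. The entries therefore equal

$$
A\left[\alpha+O(|\sigma|)+o(|y_1|+|y_2|+A)\right]. \tag{S2}
$$

Multiply the two reduced equations by $\bar v_j$ and add. This gives

$$
\tau_0\sigma V^2+Q=o(|\sigma|V^2+Q),
$$

where $V^2=|v_1|^2+|v_2|^2$ and

$$
Q=\sum_{j=1,2}\left[y_j^2+(h_6-g-\Omega^2)A^2\right]|v_j|^2+2\alpha A\operatorname{Re}(v_1\bar v_2).
$$

Indeed, the third condition in (14) gives $Q\ge\sum_j(y_j^2+\nu A^2)|v_j|^2$, which controls the errors in (S2). For $\operatorname{Re}\sigma\ge0$, it follows that $V=0$, so there is no eigenfunction.

### D. Long-wave perturbations

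In case 3, let $v_\pm$ be the amplitudes at $\mathbf K\pm k\mathbf e_x$, and put

$$r=v_++v_-,\qquad \psi=v_+-v_-,\qquad V^2=|v_+|^2+|v_-|^2.$$

Write $\langle\cdot\rangle$ for the amplitude of the harmonic $j=0$. We also prescribe $\mu_0=\langle\mu'\rangle$ and $\theta_0=\langle\theta'\rangle$, and retain the $j=0$ components of (2a) and (2d). The full perturbation is $O(Z)$, where $Z=V+|\mu_0|+|\theta_0|$. Assume first that $K>0$.

*The leading quadratic form.* Let $d_\pm=y(|\mathbf K\pm k\mathbf e_x|)-y_0$ and

$$
Q=\sum_\pm(d_\pm^2+2y_0d_\pm)|v_\pm|^2+gA^2|r|^2 .
$$

We claim that $Q$ is positive definite, and that

$$
A^2|r|^2=O(Q),\qquad A^2K^2|\psi|^2=o(Q). \tag{S3}
$$

Write $d_\pm=d_e\pm d_o$. Taylor expansion shows that $|d_o|$ is comparable to $|K_x|$, and that $d_e\ge C^{-1}K^2-Cd_o^2$.

Suppose first that $d_\pm=o(A)$. With $N^2=\sum_\pm d_\pm^2|v_\pm|^2$, we have the identity

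$$
Q=N^2+2y_0\operatorname{Re}[(d_+v_++d_-v_-)\bar r]+gA^2|r|^2+y_0d_e(|\psi|^2-|r|^2).
$$

Since $2\Omega^2\le g-\nu$, the first three terms are at least $C^{-1}(N^2+A^2|r|^2)$. Moreover, $d_o^2|\psi|^2\le C(N^2+A^2|r|^2)$. Using $\Omega\ge\nu$, we obtain

$$Q\ge C^{-1}(A^2|r|^2+AK^2|\psi|^2),$$

which implies (S3).

Otherwise, $\max|d_\pm|/A$ stays away from zero. In the basis $v_\pm$, the matrix of $Q/A^2$ has off-diagonal entries $g$ and diagonal entries at least $g-\Omega^2+o(1)>0$. It is uniformly positive if a diagonal entry diverges. If neither diverges, then $(d_e,d_o)/A$ tends to a nonzero limit $(\hat d_e,\hat d_o)$ with $\hat d_e\ge0$. With $E=\hat d_e^2+2\Omega\hat d_e$, the limiting determinant is

$$
(\hat d_o^2-E)^2+2(g-2\Omega^2)\hat d_o^2+2gE>0 .
$$

Thus $Q\ge C^{-1}A^2V^2$, and (S3) holds again.

*The mean modes.* Let $\mathcal E$ denote any quantity bounded by $o(1)A|r|+CA(K+|\sigma|)|\psi|$.

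The nonzero harmonics of (2a) bound those of $\nabla\mu'$ by $C(|\sigma|Z+K|\mu_0|)$. The $j=0$ component of (2a) then reads

$$
\sigma\langle v\rangle+[D_u+o(1)]K^2\mu_0=O(AK|\sigma|Z). \tag{S4}
$$

Similarly, (2e) and the nonzero harmonics of (2d) bound $\nabla\theta'$ and $\nabla\eta'$ by $C[(|\sigma|+\gamma)Z+K|\theta_0|]$. Here we used that the stripe has $\nabla\theta,\nabla\eta=O(\gamma A)$. Since $c$ and the oscillating part of $s$ are $O(A)$, the $j=0$ component of (2d) reads

$$
\sigma\langle s'+\delta c'\rangle-\gamma\rho\langle R'\rangle+[D+o(1)]K^2\theta_0=O\big(AK(|\sigma|+\gamma)Z\big). \tag{S5}
$$

Expanding (2b), (2c), (2f) and the definitions of $s$ and $R$ gives

$$
\begin{aligned}
\langle v\rangle&\simeq\mu_0/(a+2\rho\zeta),\\
\langle s'+\delta c'\rangle&\simeq\theta_0+(z^2-\zeta)Ar,\\
\langle R'\rangle&\simeq-2\theta_0+4\Theta(0)Ar,
\end{aligned}
$$

with errors $\mathcal E+o(|\mu_0|+|\theta_0|)$. The coefficients of $\psi$ are $O(A(K+|\sigma|))$ because they are odd in $A$ and vanish at $\sigma=K=0$. There, $\psi$ represents the translation mode, for which all three means are zero.

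For $\operatorname{Re}\sigma\ge0$, there is no cancellation in $\sigma/(a+2\rho\zeta)+D_uK^2$ or in $\sigma+DK^2+2\gamma\rho$. We may therefore solve (S4) and (S5), uniformly as $\gamma\to0$:

$$
\mu_0=\mathcal E,\qquad \theta_0=\Xi Ar+\mathcal E,\qquad
\Xi=\frac{4\gamma\rho\,\Theta(0)-(z^2-\zeta)\sigma}{\sigma+DK^2+2\gamma\rho}. \tag{S6}
$$

The factor $\Xi$ is bounded. Since $z^2>\zeta$, it satisfies $\operatorname{Re}\Xi\le2\Theta(0)$.

*The critical modes.* The two remaining equations have the form

$$
\left[d_\pm^2+2y_0d_\pm+(\tau_0+o(1))\sigma\right]v_\pm+A^2(Mv)_\pm+A(P_\pm\mu_0+T_\pm\theta_0)=0. \tag{S7}
$$

Here $M$ is a $2\times2$ matrix that includes the diagonal term $H(k)/A^2$. From (8) and (10), $P_\pm=o(1)$ and $T_\pm=-a+o(1)$.

Spatial inversion exchanges $+$ and $-$ and reverses $K$ at fixed $\mathbf e$. At $\sigma=K=0$, the matrix $M$ also annihilates the translation mode $(1,-1)$, so its four entries are equal. With $\theta_0$ held fixed, (10) gives their limit as $g_0+\Phi(2k_c)=g+2a\Theta(0)$. Taylor expansion and inversion symmetry now yield

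$$
\sum_\pm\bar v_\pm(Mv)_\pm=[g+2a\Theta(0)+o(1)]|r|^2+O\big(K|r||\psi|+K^2|\psi|^2+|\sigma|V^2\big).
$$

They also show that $P_+-P_-$ and $T_+-T_-$ are $O(K)$.

Multiply (S7) by $\bar v_\pm$, add, and use (S3) and (S6). The result is

$$
\tau_0\sigma V^2+Q+a\,[2\Theta(0)-\Xi]\,A^2|r|^2=o(|\sigma|V^2+Q).
$$

Taking absolute values gives $|\sigma|V^2=O(Q)$. Taking real parts then gives $Q=0$. Hence $v_\pm=\mu_0=\theta_0=0$, and there is no eigenfunction.

At $K=0$, the mean electric field is absent and the constraint $\langle v\rangle=0$ replaces (S4). The same argument, now with $Q=gA^2|r|^2$, gives $r=0$ and $\sigma\psi=0$. Only the translation remains. This proves sufficiency.

### E. Instability

For real $\sigma$, the reduced equations are real because the stripe is even. At a small fixed $\sigma_1>0$, their matrix tends to $F(\sigma_1,k_c)>0$ times the identity. It therefore suffices to find a scalar block or a determinant that is negative at $\sigma=0$.

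*Hexagonal mode.* Choose $K_x=k/2$, and choose $K_y$ so that both critical harmonics minimize $H$. Reflection in $x$ splits the problem into two scalar equations. For bounded $\Omega$, (S1) and (S2) show that the smaller of their values at $\sigma=0$ is

$$
[h_6-g-\Omega^2+o(1)]A^2-|\alpha|A .
$$

This is negative when the third condition in (14) is reversed with margin $\nu$. If $|\Omega|\to\infty$, the value is at most $H_{\min}+O(A^2)$, which is also negative. We may thus take $\Omega$ bounded for the other two modes.

*Zigzag mode.* Take $\mathbf K=(0,K)$. Reflection in $x$ decouples $\psi$ from the other amplitudes. At $\sigma=0$ and for sufficiently small $K$, its coefficient is

$$
\left[y_0\,y'(k)/k+o(A)\right]K^2,
$$

where $y'=dy/dK$. This is negative for $\Omega\le-\nu$.

*Eckhaus mode.* Take $\mathbf K=(K,0)$, with $K\to0$ at fixed stripe. At $\sigma=0$, we have $\mu_0=0$ and $\Xi\to2\Theta(0)$. In the variables $(r,\psi)$, the matrix of (S7) becomes

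$$
\begin{pmatrix}[2g+o(1)]A^2&[2\Omega y'(k)+o(1)]AK\\ [2\Omega y'(k)+o(1)]AK&[y'(k)^2+o(1)]K^2\end{pmatrix}.
$$

Its determinant is $2A^2K^2y'(k)^2[g-2\Omega^2+o(1)]$, which is negative for $2\Omega^2\ge g+\nu$.

Finally, let $m=0$ and fix $\gamma>0$ and $\delta\ne0$. The stripe construction and the hexagonal reduction remain valid, because (3) holds for every $\delta$. Now $H_{\min}\le H(k)=O(A^2)$, while $\alpha\ne0$ is fixed. The smaller scalar value is at most $-|\alpha|A+o(A)<0$, which proves the last assertion. ∎
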